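\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathrm D}
\newcommand{\p}{\partial}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\rp}{\mathsf p}
\newcommand{\rk}{\mathsf k}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}
\allowdisplaybreaks

\begin{document}

\title{Bi-Hamiltonian structures of WDVV-type\\ and root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
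We consider systems of $n$ conservation laws that are Hamiltonian for a
compatible pair formed by a Ferapontov operator and a third-order
Doyle--Pot\"emin operator. We prove that these systems and their operators are
exactly those given by an explicit construction from $\mathbb Z_2$-graded Lie
algebras with an invariant scalar product. When the characteristic speeds are
distinct, we classify the systems for every $n$ in terms of root systems with
$n$ positive roots. In four components we obtain a complete list, which contains
exactly one system without Riemann invariants. In five components there is no
such system. Finally, we prove the conjecture of Opanasenko and Vitolo that
first-order WDVV systems of any dimension have a unique bi-Hamiltonian structure
of this type.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{WDVV equations as bi-Hamiltonian systems}

A pair of compatible Hamiltonian operators is one of the standard signs of
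integrability. The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations carry
such a pair, of an unusual form. Let $F(t^1,\dots,t^N)$ be a function for which
$\eta_{ab}=F_{1ab}$ is constant and nondegenerate; the subscripts denote
derivatives. The equations say that the matrices $C_a$ with entries
$(C_a)^b_c=\eta^{bs}F_{sac}$ commute~\cite{D96}. Choose $x=t^p$ and $t=t^q$
with distinct $p,q\geq2$, and take the $n=N(N-1)/2$ derivatives $F_{pab}$,
$2\leq a\leq b$, as unknowns. The result is a \emph{first-order WDVV system}.
It has the form
\begin{equation}\label{sys}
  u_t=V(u)_x,\qquad u\in U=\C^n.
\end{equation}
Ferapontov, Galv\~ao, Mokhov and Nutku~\cite{FGMN} discovered that the simplest
of these systems is Hamiltonian for two compatible operators, of orders one and
three. They belong to the classes
\begin{gather}
  P^{ij}=g^{ij}\D+\Gamma^{ij}_ku^k_x
  +c^{ab}w^i_{ak}u^k_x\D^{-1}w^j_{bl}u^l_x,\label{P}\\
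  R^{ij}=\D(f^{ij}\D+c^{ij}_ku^k_x)\D.\label{R}
\end{gather}
Here $\D=\D_x$, the $c^{ab}$ are constants, the other coefficients depend
on~$u$, and $(g^{ij})$, $(f^{ij})$ are nondegenerate. Following~\cite{OV24}, a
compatible pair of Hamiltonian operators \eqref{P}, \eqref{R} is called a
\emph{bi-Hamiltonian structure of WDVV-type}. A system~\eqref{sys} that is
Hamiltonian for both is a \emph{bi-Hamiltonian system of WDVV-type}.

\subsection{Known bi-Hamiltonian structures}

Opanasenko and Vitolo~\cite{OV24} classified these systems for $n=2,3$. For
$n=4$ they found the structure of one system, and excluded two other systems
within an ansatz for $g^{ij}$. This supported the conjecture, discussed
in~\cite{FM}, that only one four-component case is integrable. They also gave an
example with $n=6$.

Lorenzoni, Opanasenko and Vitolo~\cite{LOV1,LOV2} have since obtained a
structure formula for $P$, which justifies the ansatz. They reduced the
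compatibility of $P$ and $R$ to a minimal set of algebraic conditions and proved
its projective invariance. The related problem of finding commuting Hamiltonian
systems for a given $R$ is studied in~\cite{LLOV}. To our knowledge, no
classification has been obtained for any $n\geq4$.

For the WDVV systems themselves, the operator $R$ exists for all
$N$~\cite{OV25}. The operator $P$ is known for $N=3$~\cite{FGMN,VV} and for
particular $\eta$ when $N=4,5$~\cite{FMo,PV,LOV1}. Its existence and uniqueness
in general are the bi-Hamiltonian conjecture of~\cite{OV25}.

\subsection{Problem and results}

\textbf{The problem}: \emph{to find all bi-Hamiltonian systems of WDVV-type,
with no bound on the number of components.}

We work over $\C$, with holomorphic functions near a generic point, and assume
$n\geq2$. We write $V'$ for the Jacobian matrix of $V$. A system is
\emph{strictly hyperbolic} if the eigenvalues of $V'$, its speeds, are distinct.
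This is the standing assumption of~\cite{FPV}.

\textbf{The main results} are as follows.
\begin{description}
\item[Any $n$.] The bi-Hamiltonian systems of WDVV-type are exactly the systems
\[
  X_t=Y_x,\qquad [X,Y]=0,
\]
where $X$ and $Y$ lie in suitable parallel affine subspaces of the odd part
$\fp$ of a $\mathbb Z_2$-graded Lie algebra with an invariant scalar product.
Both operators are given by closed formulas (Theorem~\ref{th:lie}).
\item[Distinct speeds.] The Lie algebra can be taken semisimple, with $n$
positive roots. This already follows if the system has an operator $R$ and some
operator $P$, compatible or not (Theorem~\ref{th:main}). Without Riemann
invariants, compatibility is automatic (Theorem~\ref{th:unique}). Equivalence
classes correspond to root systems, of rank $r$ say, together with an orbit of
subspaces of codimension $r-2$ in $\fp$ (Theorem~\ref{th:class}).
\item[$n=4$.] We list all strictly hyperbolic cases (Theorem~\ref{th:four}).
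The example of~\cite{OV24} is the only one without Riemann invariants. If
Riemann invariants are allowed, there are further nonlinearisable cases.
\item[$n=5,6$.] For $n=5$ every strictly hyperbolic case has a Riemann
invariant. For $n=6$ the cases without one have type $A_2+A_2$, $A_3$ or $G_2$.
\item[WDVV.] The bi-Hamiltonian conjecture holds for all $N$ and $\eta$
(Theorem~\ref{th:wdvv}).
\end{description}

Two limitations should be stated. For multiple speeds we reduce the problem to
Lie algebras, but do not classify the algebras that occur. Also, we settle the
four-component conjecture with integrability understood as the existence of a
first-order Hamiltonian structure. Other notions of integrability are not
considered.

\subsection{Method and related ideas}

The pencil $R+\tau P$ is written in a factorised form that makes its Schouten
bracket a short calculation. For the classification, we recover a Lie algebra
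from the moving frame of eigenvectors of $V'$. No computer algebra is needed.

Matrix equations of the above kind are not new. They describe the curved flats
of Ferus and Pedit~\cite{FP}. Ferapontov~\cite{Fiso} related nondiagonalisable
Hamiltonian systems to isoparametric hypersurfaces and $N$-wave equations, and
the four-component example was found in that setting by Agafonov and
Ferapontov~\cite{AF05}. The description of $R$ by skew-symmetric forms comes
from~\cite{BP,FPV}. Our contribution is the general compatible pair attached to
such equations and the proof that there are no other cases.

\section{A pair of Hamiltonian structures}

\subsection{The first-order operator}

We may assume that the affinors $w_a$ in~\eqref{P} are linearly independent and
that $(c^{ab})$ is nondegenerate. By~\cite{F95} (see also~\cite{LOV2}), $P$ is
Hamiltonian if and only if the following conditions hold. The matrices $g$ and
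$c$ are symmetric, and $\Gamma^i_{jk}=-g_{jh}\Gamma^{hi}_k$ is the Levi-Civita
connection $\nabla$ of~$g$. The $w_a$ commute, and each of them satisfies
\begin{equation}\label{tsarev}
  g_{is}w^s_j=g_{js}w^s_i,\qquad \nabla_kw^i_j=\nabla_jw^i_k.
\end{equation}
The curvature of $g$ is
\begin{equation}\label{gauss}
  \mathcal R^{ij}_{kl}=c^{ab}(w^i_{al}w^j_{bk}-w^i_{ak}w^j_{bl}).
\end{equation}

We call $g$ a \emph{Tsarev metric} of~\eqref{sys} if $w=V'$
satisfies~\eqref{tsarev}. As usual~\cite{Ts,F95,OV25}, the system is Hamiltonian
for $P$ if $g$ is a Tsarev metric and $V'$ commutes with the $w_a$.

For each $j$, the affinor $\Gamma^{(j)}=(\Gamma^{ij}_k)$ is $g$-symmetric. For
$w=V'$, the second condition in~\eqref{tsarev} says that all $\Gamma^{(j)}V'$
are $g$-symmetric. Given the first condition, it is therefore equivalent to
\begin{equation}\label{comm}
  [V',\Gamma^{(j)}]=0,\qquad j=1,\dots,n.
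\end{equation}

\subsection{The third-order operator}

Put $W=U\oplus\C x_0\oplus\C y_0$, $X=x_0+u$ and $Y=y_0+V(u)$.

\begin{theorem}[\cite{BP,FPV}]\label{th:fpv}
The Hamiltonian operators~\eqref{R} are the operators
\[
  R=\D\,\psi^{-1}\D\,(\psi^*)^{-1}\D,\qquad \psi=A(X,\cdot)\colon U\to\fk.
\]
Here $\fk$ is an $n$-dimensional space, identified with its dual by a
nondegenerate symmetric form $\phi$. The map $A$ is a skew-symmetric bilinear map
on $U\oplus\C x_0$ with values in $\fk$, such that $\psi$ is generically
invertible and
\begin{equation}\label{bianchi}
  \sum_{\mathrm{cyclic}(1,2,3)}\phi\big(A(v_1,v_2),A(v_3,v_4)\big)=0.
\end{equation}
The system~\eqref{sys} is Hamiltonian for $R$ if and only if $A$ extends to $W$
so that \eqref{bianchi} holds and $A(X,Y)=0$.
\end{theorem}

In this case $V$ is called a \emph{Hamiltonian flux} of $R$. Differentiation of
$A(X,Y)=0$ gives
\begin{equation}\label{AY}
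  A(Y,v)=\psi V'v,\qquad v\in U.
\end{equation}
Then \eqref{bianchi}, applied to $X$, $Y$ and two vectors of $U$, shows that
$V'$ is symmetric for the metric $f=\phi(\psi\,\cdot,\psi\,\cdot)$.

The planes spanned by $X$ and $Y$ form the \emph{congruence} of the system. Two
systems are \emph{equivalent} if they are related by a general projective
reciprocal transformation. This happens exactly when a linear isomorphism maps
one congruence to the other~\cite{AF96,FPV}. By~\eqref{AY}, the plane through a
generic $Z\in W$ is the kernel of $A(Z,\cdot)$. Thus the congruence depends only
on $(W,A)$.

\subsection{Compatibility}

The next result is used only for the converse part of Theorem~\ref{th:lie}.

\begin{theorem}[{\cite[Theorem B]{LOV2}, \cite[Theorem 17]{LOV1}}]\label{th:lov}
If $P$ and $R$ are compatible Hamiltonian operators, then there are Hamiltonian
fluxes $G_a$ and $K^j=(K^{ij})_{i=1}^n$ of $R$ such that $w_a=G_a'$ and
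\[
  g^{ij}=K^{ij}+K^{ji}-c^{ab}G^i_aG^j_b,\qquad
  \Gamma^{ij}_k=K^{ij}_{,k}-c^{ab}G^i_{a,k}G^j_b.
\]
The Jacobian matrices of all these fluxes commute.
\end{theorem}

\section{Systems with any number of components}

\subsection{The construction}

\begin{definition}
A \emph{datum} consists of:
\begin{itemize}
\item finite-dimensional spaces $\fk$, $\fp$ with nondegenerate symmetric forms
$(\,,)$;
\item a skew-symmetric map $A=[\,,]\colon\fp\times\fp\to\fk$ that
satisfies~\eqref{bianchi} with $\phi=-(\,,)$;
\item a subspace $U\subset\fp$ and vectors $x_0,y_0\in\fp$.
\end{itemize}
For generic $X=x_0+u$, $u\in U$, we require that
$\psi=[X,\cdot]\colon U\to\fk$ be invertible and that the form be nondegenerate
on $\fa=\{v\in\fp:[X,v]=0\}$.

For $\kappa\in\fk$ and $v\in\fp$, define $[\kappa,v]=-[v,\kappa]\in\fp$ by
$([\kappa,v],w)=(\kappa,[v,w])$. We speak of a \emph{Lie datum} if there is a
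bracket on $\fk$ that makes $\fg=\fk\oplus\fp$ a Lie algebra, with the orthogonal
sum of the two forms invariant.
\end{definition}

In a $\mathbb Z_2$-graded Lie algebra with such a form, \eqref{bianchi} is the
Jacobi identity on~$\fp$.

Let $\Pi=\psi^{-1}[X,\cdot]\colon\fp\to U$ be the projection along $\fa$, and
let $\Pi^*\colon U^*\to\fp$ be its adjoint. A datum defines
\begin{equation}\label{pair}
  V=-\Pi y_0,\qquad P=\D\,\Pi\,\D^{-1}\Pi^*\D,\qquad
  R=\D\,\psi^{-1}\D\,(\psi^*)^{-1}\D.
\end{equation}
Thus $Y=y_0+V$ is the only point of $y_0+U$ with $[X,Y]=0$.

Choose a basis $y_1=x_0,y_2,\dots,y_r$ of a complement of $U$ in $\fp$, and let
$\pi^a$ be the dual basis of $U^\perp$. Put $V_a=-\Pi y_a$ and $Y_a=y_a+V_a$.
The $Y_a$ form a basis of $\fa$, and $Y_1=X$. Up to a constant vector, $V$ is a
constant linear combination of the $V_a$. For $\kappa,\mu\in\fk$, define a
constant two-form on $\fp$ by
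\[
  \Omega_{\kappa\mu}(v,w)=\big([\kappa,[\mu,v]]-[\mu,[\kappa,v]],w\big).
\]

\begin{lemma}\label{l:basic}
Every datum has the following properties.
\begin{enumerate}
\item $[\fa,\fa]=0$. The $V_a$ are Hamiltonian fluxes of $R$, and the $V_a'$
commute.
\item $P$ has the form~\eqref{P}, with $(g^{ij})=\Pi\Pi^*$, $w_a=V_a'$ and
$c^{ab}=-(\pi^a,\pi^b)$. Each $\Gamma^{(j)}$ is a combination of the $V_a'$.
\item $\Omega_{\kappa\mu}(Y_a,Y_b)=\big\langle\psi^*\kappa,
(V_a'\Pi\Pi^*V_b'^*-V_b'\Pi\Pi^*V_a'^*)\psi^*\mu\big\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identity~\eqref{bianchi} for $Y_a,Y_b,X$ and $v\in U$ gives
$([Y_a,Y_b],\psi v)=0$, so $[Y_a,Y_b]=0$. Its derivative is
$\psi[V_a',V_b']=0$, by~\eqref{AY}. The fluxes are Hamiltonian by
Theorem~\ref{th:fpv}.

Next, $P=\Pi\Pi^*\D+\Pi_x\Pi^*-\Pi_x\D^{-1}\Pi_x^*$. Since
$\Pi=1-Y_a(\pi^a,\cdot)$, we have $\Pi_x=-V_a'u_x\,(\pi^a,\cdot)$. The tensor
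$\Pi\Pi^*$ is nondegenerate because $\fa\cap\fa^\perp=0$. This proves~2.

Finally, $[Y_a,\cdot]=\psi V_a'\Pi$ on $\fp$. Taking adjoints gives
\begin{equation}\label{adj}
  [Y_a,\kappa]=\Pi^*V_a'^*\psi^*\kappa.
\end{equation}
Substitute this into
$\Omega_{\kappa\mu}(Y_a,Y_b)=([\kappa,Y_a],[\mu,Y_b])-([\mu,Y_a],[\kappa,Y_b])$
to obtain~3.
\end{proof}

\subsection{The Schouten bracket}

The operator $\mathcal P=R+\tau P$ is skew-adjoint. Fix three covectors
$\xi_1,\xi_2,\xi_3$. Up to a nonzero factor, $[\mathcal P,\mathcal P]$ is the
cyclic sum $J$ of the derivatives of $\int\langle\xi_1,\mathcal P\xi_2\rangle\,dx$
in the direction $\dot u=\mathcal P\xi_3$. We take compactly supported covectors
and the skew-symmetric realisation of $\D^{-1}$, as in
\cite[Section 3.2]{LOV2}. The integrations by parts below then have no boundary
terms. Put
\begin{gather*}
  \kappa_i=(\psi^*)^{-1}\xi_{i,x},\qquad \sigma_i=\D^{-1}[X,\kappa_i],\\
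  z_i=\psi^{-1}\kappa_{i,x}+\tau(\Pi-1)\sigma_i,\qquad v_i=z_i+\tau\sigma_i\in U.
\end{gather*}

\begin{lemma}\label{l:jac}
For every datum,
$\displaystyle J=-\tau\int\sum_{\mathrm{cyclic}}
\Omega_{\kappa_1\kappa_2}(X,z_3)\,dx$.
\end{lemma}

\begin{proof}
By~\eqref{adj}, $\Pi^*\xi_{i,x}=[X,\kappa_i]$. Hence $\mathcal P\xi_i=v_{i,x}$ and
$[X,z_i]=\kappa_{i,x}$. The definition of $\kappa_i$ reads
$(\kappa_i,[X,v])=-\langle\xi_{i,x},v\rangle$ for $v\in U$. It gives
\[
  \int\langle\xi_1,\mathcal P\xi_2\rangle\,dx=\int(\kappa_1,[X,v_2])\,dx
  =\int\big((\kappa_1,\kappa_{2,x})-\tau(\sigma_{1,x},\sigma_2)\big)\,dx,
\]
and also $(\dot\kappa_i,[X,v])=-(\kappa_i,[\dot X,v])$ for $v\in U$. The
derivative of the last integral is the integral of
\[
  (\dot\kappa_1,\kappa_{2,x})-\tau(\dot\sigma_{1,x},\sigma_2)
  =(\dot\kappa_1,[X,v_2])+\tau(\kappa_1,[\dot X,\sigma_2])
  =-(\kappa_1,[\dot X,z_2]),
\]
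minus the same expression with $1$ and $2$ exchanged. Here
$\dot X=z_{3,x}+\tau[X,\kappa_3]$. Writing $\Alt$ for the signed sum over all
permutations of $1,2,3$, we get
\[
  J=\int\Alt(\kappa_1,[z_{2,x},z_3])\,dx
  +\tau\int\Alt\big(\kappa_1,[[X,\kappa_2],z_3]\big)\,dx.
\]
The first integrand is $\frac12\Alt(\kappa_1,\D[z_2,z_3])$. Integration by parts
turns it into $-\frac12\Alt([X,z_1],[z_2,z_3])$, which is zero
by~\eqref{bianchi}. The second integrand is
$-\Alt([\kappa_1,[\kappa_2,X]],z_3)$, as required.
\end{proof}

\subsection{All structures come from Lie algebras}

\begin{theorem}\label{th:lie}
For every Lie datum, \eqref{pair} is a bi-Hamiltonian system of WDVV-type with
its two operators. Conversely, every such system, together with its operators,
is given by~\eqref{pair} for some Lie datum.
\end{theorem}

\begin{proof}
For a Lie datum, $\Omega_{\kappa\mu}(v,w)=([\kappa,\mu],[v,w])$. The integrand
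in Lemma~\ref{l:jac} is then
\[
  \sum_{\mathrm{cyclic}}([\kappa_1,\kappa_2],\kappa_{3,x})
  =\D([\kappa_1,\kappa_2],\kappa_3).
\]
So $J=0$ for all $\tau$, and $P$, $R$ are compatible Hamiltonian operators.
Since $\Omega_{\kappa\mu}(Y_a,X)=0$, part~3 of Lemma~\ref{l:basic} shows that
$V_a'$ is $g$-symmetric. By parts 1 and~2, $V'$ satisfies~\eqref{comm} and
commutes with the $w_a$. The system is therefore Hamiltonian for both operators.

For the converse, let $V$, $P$, $R$ be given.

\emph{Step 1: a datum.} List the Hamiltonian fluxes $u$, $V$, $G_a$, $K^j$ as
$V_1,V_2,\dots$. Their Jacobians are $g$-symmetric and commute. This follows from
Theorem~\ref{th:lov}, from~\eqref{comm} and from
$(K^j)'=\Gamma^{(j)}+c^{ab}G^j_bw_a$.

Let $\fp$ be the sum of $U$ and a space with basis $y_1=x_0,y_2=y_0,y_3,\dots$.
Put $Y_a=y_a+V_a$, and let $\Pi$ be the projection to $U$ along the $Y_a$. For
functions $\alpha$, $\beta$ one has
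\[
  \D\alpha\D^{-1}\beta\D=\alpha\beta\D+\alpha_x\beta-\alpha_x\D^{-1}\beta_x.
\]
Theorem~\ref{th:lov} therefore says that $P=\D\,\Pi\,C\,\D^{-1}\Pi^\top\D$ for a
constant symmetric tensor $C\in S^2\fp$.

We can make $C$ nondegenerate. For each vector $b$ of a basis of $\fp$, append a
zero flux with a new vector $y$, and add $b\otimes y+y\otimes b$ to $C$. This
does not change $P$, because $\Pi y=0$. Give the enlarged space $\fp$ the form
$C^{-1}$, and give $\fk$ the form $-\phi$.

Theorem~\ref{th:fpv} defines $A$ on each space $U+\C x_0+\C y_a$.
By~\eqref{AY}, the function $A(y_a,V_b)+A(V_a,y_b)+A(V_a,V_b)$ has derivative
$\psi[V_a',V_b']=0$. So we can choose the constants $A(y_a,y_b)$ to make
$A(Y_a,Y_b)=0$.

The left side of~\eqref{bianchi} is a four-form on $\fp$. Evaluate it on vectors
of $U$ and on the $Y_a$. With at most one $Y_a$, it vanishes by
Theorem~\ref{th:fpv}. With two, it vanishes because the $V_a'$ commute and are
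$f$-symmetric. With more, each term vanishes. We have obtained a datum that
gives $V$, $P$ and $R$.

\emph{Step 2: the bracket on $\fk$.} Put
$T(\kappa,\mu,\nu)=\Omega_{\kappa\mu}(X,\psi^{-1}\nu)$. Compatibility means that
the term of $J$ linear in $\tau$ vanishes:
\[
  \int\sum_{\mathrm{cyclic}}T(\kappa_1,\kappa_2,\kappa_{3,x})\,dx=0.
\]
This expression is local. Its variational derivative with respect to $\xi_3$ is
$-\D\psi^{-1}$ applied to the one with respect to $\kappa_3$. So the latter
vanishes:
\[
  T(\kappa_2,\cdot,\kappa_{1,x})+T(\cdot,\kappa_1,\kappa_{2,x})
  -\D\big(T(\kappa_1,\kappa_2,\cdot)\big)=0.
\]
The values of $u_x$, $\kappa_i$, $\kappa_{i,x}$ at a point are arbitrary. Hence
$T$ is constant and cyclically symmetric, and so totally skew-symmetric. Define
$[\kappa,\mu]$ by $([\kappa,\mu],\nu)=T(\kappa,\mu,\nu)$. The form on
$\fk\oplus\fp$ is then invariant.

\emph{Step 3: the Jacobi identity.} Consider the constant two-form
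\[
  B(v,w)=\Omega_{\kappa\mu}(v,w)-([\kappa,\mu],[v,w]).
\]
By construction $B(X,U)=0$. Since the $V_a'$ are $g$-symmetric and commute,
Lemma~\ref{l:basic} gives $B(\fa,\fa)=0$. Thus $B(X,\fp)=0$ for all $u$, so
$B(U,\fp)=0$, and $B=0$. This is the Jacobi identity on $\fk,\fk,\fp$. By
invariance of the form it implies the identity on $\fk,\fp,\fp$. The identity on
$\fk,\fk,\fk$ follows because $\fk$ acts faithfully on $\fp$, by~\eqref{adj}.
The identity on $\fp,\fp,\fp$ is~\eqref{bianchi}.
\end{proof}

\begin{remark}
It follows that every bi-Hamiltonian system of WDVV-type has the Lax pair
$\chi_x=\lambda X\chi$, $\chi_t=\lambda Y\chi$. The matrix $Q$ in the ansatz
of~\cite{OV24}, which is quadratic in $u$ by~\cite{LOV1}, is
$\psi\Pi\Pi^*\psi^*=(\ad X)^2|_\fk$.
\end{remark}

\section{Strictly hyperbolic systems}

The summation convention is not used from now on.

\subsection{Semisimple data}

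A Lie datum is \emph{semisimple} if $\fg$ is semisimple and $\fp$ contains a
Cartan subalgebra of $\fg$. The grading is then given by the Chevalley
involution, which is unique up to conjugation. Thus $n=\dim\fk$ is the number of
positive roots, and $\dim\fp=n+r$, where $r$ is the rank.

For generic $u$, the space $\fa$ is a Cartan subalgebra. Indeed, the map
$(u,y)\mapsto(1-\Pi)y\in\fp$ is a submersion at $y=x_0$. So a generic $\fa$
contains a regular semisimple element, and $\fa$ is abelian of dimension $r$. In
particular, nondegeneracy of the form on $\fa$ is automatic.

Choose root vectors with $(E_\alpha,E_{-\alpha})=\frac12$ such that
\[
  \rp_\alpha=E_\alpha+E_{-\alpha}\in\fp,\qquad
  \rk_\alpha=E_\alpha-E_{-\alpha}\in\fk,
\]
and write $[E_\alpha,E_\beta]=N_{\alpha\beta}E_{\alpha+\beta}$. Put
$e_\alpha=\Pi\rp_\alpha=\rp_\alpha+H_\alpha$, with $H_\alpha\in\fa$. For
$Z\in\fa$ and $\beta\neq\pm\alpha$ we have
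\begin{equation}\label{model}
\begin{split}
  [Z,e_\alpha]&=\alpha(Z)\rk_\alpha,\\
  [e_\alpha,e_\beta]&=N_{\alpha\beta}\rk_{\alpha+\beta}
  +N_{\alpha,-\beta}\rk_{\alpha-\beta}
  +\beta(H_\alpha)\rk_\beta-\alpha(H_\beta)\rk_\alpha.
\end{split}
\end{equation}
As $\alpha$ runs over the positive roots, the $\rk_\alpha$ are
$\phi$-orthonormal. The $e_\alpha$ are orthonormal for the metric of $P$, and
they are eigenvectors of $V'$ with speeds $\alpha(Y)/\alpha(X)$.

\begin{theorem}\label{th:main}
Let a strictly hyperbolic system~\eqref{sys} be Hamiltonian for an
operator~\eqref{R}. The following are equivalent.
\begin{enumerate}
\item[(a)] It is Hamiltonian for an operator~\eqref{P} compatible with $R$.
\item[(b)] It is Hamiltonian for some operator~\eqref{P}.
\item[(c)] It has a Tsarev metric.
\item[(d)] The system and $R$ are given by a semisimple datum.
\end{enumerate}
\end{theorem}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate, and
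(d)$\Rightarrow$(a) follows from Theorem~\ref{th:lie}. The next two subsections
prove (c)$\Rightarrow$(d).

\subsection{The frame of eigenvectors}\label{s:frame}

Let $g$ be a metric for which $V'$ is symmetric. Let $e_i$ be $g$-orthonormal
eigenvectors, with speeds $\lambda^i$. Since $V'$ is also $f$-symmetric,
$\psi e_i=x_i\epsilon_i$ for a $\phi$-orthonormal frame $\epsilon_i$ of $\fk$ and
nonzero functions $x_i$. Let $\p_i$ be the derivative along $x_ie_i$. Put
\[
  \alpha_i=(x_i,\lambda^ix_i)\in\C^2,\qquad Z=(X,Y).
\]
By~\eqref{AY},
\begin{equation}\label{frame}
  \p_iZ=\alpha_ie_i,\qquad A(Z,e_i)=\alpha_i\epsilon_i,
\end{equation}
where each equation has two components. Strict hyperbolicity says that
\emph{any two of the $\alpha_i$ are linearly independent}. Write
\begin{gather*}
  A(e_i,e_j)=\sum_ka_{ijk}\epsilon_k,\qquad \p_ie_j=\sum_kb_{ijk}e_k,\\
  \p_i\epsilon_j=\sum_km_{ijk}\epsilon_k,\qquad [\p_i,\p_j]=\sum_ks_{ijk}\p_k.
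\end{gather*}
Here $m_{ijk}=-m_{ikj}$. Differentiating the second equation in~\eqref{frame},
applying $[\p_i,\p_j]$ to $Z$, and applying~\eqref{bianchi} to $e_i,e_j,e_k,Z$,
we get respectively
\begin{gather}
  a_{ijk}\alpha_i+b_{ijk}\alpha_k=m_{ijk}\alpha_j+\delta_{jk}\p_i\alpha_j,\label{F1}\\
  s_{ijk}\alpha_k=b_{ijk}\alpha_j-b_{jik}\alpha_i
  +\delta_{jk}\p_i\alpha_j-\delta_{ik}\p_j\alpha_i,\label{F2}\\
  a_{ijk}\alpha_k+a_{jki}\alpha_i+a_{kij}\alpha_j=0.\label{F3}
\end{gather}

\begin{lemma}\label{l:ts}
The metric $g$ is a Tsarev metric if and only if $b_{ijk}=-b_{ikj}$ whenever
$i\notin\{j,k\}$. In that case $\nabla_{\p_i}e_j=\p_ie_j$ for $i\neq j$.
\end{lemma}

\begin{proof}
Let $\nabla_{\p_i}e_j=\sum_k\gamma_{ijk}e_k$ be any connection. It is
torsion-free and satisfies the second condition in~\eqref{tsarev} for $V'$
exactly when
\[
  \nabla_{\p_i}(\p_jZ)-\nabla_{\p_j}(\p_iZ)=[\p_i,\p_j]Z.
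\]
The flat connection of $U$ has this property. So the condition is
$(\gamma_{ijk}-b_{ijk})\alpha_j=(\gamma_{jik}-b_{jik})\alpha_i$, that is,
$\gamma_{ijk}=b_{ijk}$ for $i\neq j$. The remaining coefficients $\gamma_{iik}$
are free. They can be chosen so that $\gamma_{ijk}=-\gamma_{ikj}$ throughout
exactly under the stated condition.
\end{proof}

Assume now that $g$ is a Tsarev metric. Then $b_{ijj}=0$ for $i\neq j$. Put
$H_i(\alpha_j)=a_{ijj}$ for $j\neq i$, and $H_i(\alpha_i)=b_{iii}$.
Equation~\eqref{F1} with $k=j$ becomes
\begin{equation}\label{dalpha}
  \p_i\alpha_j=H_i(\alpha_j)\,\alpha_i\qquad\text{for all }i,j.
\end{equation}
For $i\neq j$, the other cases of \eqref{F1} and \eqref{F2} with a repeated
index give
\[
  b_{iji}=H_j(\alpha_i),\qquad b_{iij}=m_{iij}=m_{iji}=s_{ijj}=0.
\]

Let $i,j,k$ be distinct. If $a_{ijk}=0$, then \eqref{F1}--\eqref{F3} force all
the coefficients $a,b,m,s$ with these three indices to vanish. Otherwise we call
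$\{i,j,k\}$ a \emph{triangle}. All coefficients in~\eqref{F3} are then nonzero,
and \eqref{F1} is proportional to~\eqref{F3}. Hence
\[
  b_{ijk}=a_{ijk}^2/a_{jki},\qquad m_{ijk}=-a_{ijk}a_{kij}/a_{jki}.
\]
Lemma~\ref{l:ts} gives $a_{ijk}^2=a_{kij}^2$, and likewise for the cyclic
permutations. So \eqref{F3} takes the form
\[
  \pm\alpha_i\pm\alpha_j\pm\alpha_k=0.
\]

We therefore use as indices the elements of the set of functions
$\Delta=\{\pm\alpha_1,\dots,\pm\alpha_n\}$, with
\[
  e_{-\alpha}=e_\alpha,\quad \epsilon_{-\alpha}=-\epsilon_\alpha,\quad
  \p_{-\alpha}=-\p_\alpha,\quad H_{-\alpha}=H_\alpha,\quad
  H_\alpha(-\beta)=-H_\alpha(\beta).
\]
This is consistent with \eqref{frame} and \eqref{dalpha}. If
$\alpha+\beta+\gamma=0$, put $N_{\alpha\beta}=-a_{\alpha\beta\gamma}$. If
$\alpha+\beta\notin\Delta$, put $N_{\alpha\beta}=0$. For $\alpha+\beta+\gamma=0$,
equations \eqref{F1}--\eqref{F3} give
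\begin{equation}\label{Nsym}
  N_{\alpha\beta}=N_{\beta\gamma}=N_{\gamma\alpha}
  =-N_{\beta\alpha}=-N_{-\alpha,-\beta}
\end{equation}
and $-b_{\alpha\beta\gamma}=m_{\alpha\beta\gamma}=s_{\alpha\beta\gamma}
=N_{\alpha\beta}$. In particular, $m=s$ is totally skew-symmetric. In summary,
$\p_\alpha e_\alpha=H_\alpha(\alpha)e_\alpha$, and for $\beta\neq\pm\alpha$
\begin{align}
  A(e_\alpha,e_\beta)&=N_{\alpha\beta}\epsilon_{\alpha+\beta}
  +N_{\alpha,-\beta}\epsilon_{\alpha-\beta}
  +H_\alpha(\beta)\epsilon_\beta-H_\beta(\alpha)\epsilon_\alpha,\label{G1}\\
  \p_\alpha e_\beta&=-N_{\alpha\beta}e_{\alpha+\beta}
  -N_{\alpha,-\beta}e_{\alpha-\beta}+H_\beta(\alpha)e_\alpha,\label{G2}\\
  [\p_\alpha,\p_\beta]&=-N_{\alpha\beta}\p_{\alpha+\beta}
  +N_{\alpha,-\beta}\p_{\alpha-\beta}.\label{G3}
\end{align}

\begin{lemma}\label{l:const}
The $N_{\alpha\beta}$ are constant. If $\alpha+\beta+\gamma+\delta=0$ and no two
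of the four are opposite, then
\begin{equation}\label{four}
  N_{\alpha\beta}N_{\gamma\delta}+N_{\beta\gamma}N_{\alpha\delta}
  +N_{\gamma\alpha}N_{\beta\delta}=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $I_{ijkl}$ and $S_{ijkl}$ be the cyclic sums over $i,j,k$ of
$\sum_qs_{ijq}s_{qkl}$ and of $\p_is_{jkl}$. The Jacobi identity for the fields
$\p_i$ gives $I=S$. Applying $[\p_i,\p_j]$ to $\epsilon_k$ and using $m=s$ gives
\[
  \p_is_{jkl}-\p_js_{ikl}=I_{ijkl}.
\]
The cyclic sum of this equation is $2S=3I$. Hence $I=0$. Then $\p_is_{jkl}$ is
symmetric in $i,j$ and skew-symmetric in $j,k$, so it vanishes.

The left side of~\eqref{four} is alternating, so it vanishes if two indices
coincide. Otherwise, the only relations
$\pm\alpha\pm\beta\pm\gamma\pm\delta=0$ are the given one and its negative.
Therefore $\sum_qs_{\alpha\beta q}s_{q\gamma\delta}=-N_{\alpha\beta}N_{\gamma\delta}$,
and \eqref{four} is the equation $I_{\alpha\beta\gamma\delta}=0$.
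\end{proof}

\subsection{The Lie algebra of a system}\label{s:alg}

Let $\fh$ be the space of odd functions $H\colon\Delta\to\C$ such that
$H(\alpha+\beta)=H(\alpha)+H(\beta)$ whenever $N_{\alpha\beta}\neq0$. The two
components of $\alpha$ define $\fh$-valued functions $H_X$, $H_Y$ of $u$.
By~\eqref{dalpha}, each $H_\alpha$ is $\fh$-valued too. Fix a generic point $u_0$
and put
\[
  h_\alpha=\tfrac12\big(\p_\alpha H_\alpha-H_\alpha(\alpha)H_\alpha\big)\big|_{u_0}\in\fh.
\]
Note that $h_{-\alpha}=-h_\alpha$.

Let $\beta\neq\pm\alpha$. By \eqref{Nsym}, \eqref{G2} and \eqref{G3}, the
$e_\beta$-components of $\p_\alpha\p_\beta e_\alpha$, $\p_\beta\p_\alpha e_\alpha$
and $[\p_\alpha,\p_\beta]e_\alpha$ are, in this order,
\[
  N_{\alpha\beta}^2-N_{\alpha,-\beta}^2+\p_\alpha H_\alpha(\beta),\qquad
  H_\alpha(\alpha)H_\alpha(\beta),\qquad
  N_{\alpha,-\beta}^2-N_{\alpha\beta}^2.
\]
It follows that
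\begin{equation}\label{cartan}
  h_\alpha(\beta)=N_{\alpha,-\beta}^2-N_{\alpha\beta}^2,\qquad\beta\neq\pm\alpha.
\end{equation}
In particular, $h_\alpha(\beta)=h_\beta(\alpha)$ for all $\alpha,\beta$.

Suppose that $\alpha$ lies in a triangle. Take a maximal string
$\beta,\beta+\alpha,\dots,\beta+d\alpha$ with $d\geq1$ and
$N_{\alpha,\beta+j\alpha}\neq0$ for $0\leq j<d$. The sum of~\eqref{cartan} over
the string telescopes to zero, so $h_\alpha(\beta)+\frac d2h_\alpha(\alpha)=0$.
Since $h_\alpha(\beta)=-N_{\alpha\beta}^2\neq0$, we get $h_\alpha(\alpha)\neq0$.

If $\alpha$ lies in no triangle, then $h_\alpha$ vanishes outside $\pm\alpha$.
In that case we redefine $h_{\pm\alpha}$ by setting $h_\alpha(\alpha)=1$. This
keeps $h_{\pm\alpha}$ in $\fh$ and preserves~\eqref{cartan}.

On $\fg=\fh\oplus\bigoplus_{\alpha\in\Delta}\C E_\alpha$, define $[\fh,\fh]=0$ and
\[
  [H,E_\alpha]=H(\alpha)E_\alpha,\quad [E_\alpha,E_{-\alpha}]=h_\alpha,\quad
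  [E_\alpha,E_\beta]=N_{\alpha\beta}E_{\alpha+\beta}\quad(\beta\neq-\alpha).
\]

\begin{lemma}
$\fg$ is a semisimple Lie algebra with Cartan subalgebra $\fh$ and root
system~$\Delta$.
\end{lemma}

\begin{proof}
The Jacobi identity with an argument in $\fh$ holds by the definition of $\fh$.
For distinct $E_\alpha,E_\beta,E_\gamma$ there are three cases.
\begin{itemize}
\item If two indices are opposite, the identity is~\eqref{cartan}.
\item If $\alpha+\beta+\gamma=0$, it reads
$N_{\alpha\beta}(h_\alpha+h_\beta+h_\gamma)=0$. The value of the left side at
$\delta$ is $N_{\alpha\beta}(h_\delta(\alpha)+h_\delta(\beta)+h_\delta(\gamma))$,
which is zero.
\item Otherwise put $\delta=-\alpha-\beta-\gamma$. All terms vanish if
$\delta\notin\Delta$. If $\delta\in\Delta$, the identity is~\eqref{four}.
\end{itemize}
The weights of $\fh$ on the $E_\alpha$ are nonzero and distinct, since this is
already true on $H_X(u_0)$, $H_Y(u_0)$. No nonzero element of $\fh$ is annihilated
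by all of them. So every nonzero ideal contains some $E_\alpha$. It then contains
$h_\alpha$ and $E_{-\alpha}$, which span a copy of $\mathfrak{sl}_2$ with
$E_\alpha$. Thus there is no nonzero solvable ideal. The subalgebra $\fh$ acts
diagonally and is its own centraliser.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
By~\eqref{Nsym}, the map $H\mapsto-H$, $E_\alpha\mapsto-E_{-\alpha}$ is an
involutive automorphism. Its odd part $\fp$ is spanned by $\fh$ and the
$\rp_\alpha$, and its even part by the $\rk_\alpha$. Invariance of the Killing
form and~\eqref{Nsym} show that its value on $E_\alpha,E_{-\alpha}$ is the same
for the three members of a triangle. The roots of a simple ideal are connected
through triangles. So we can rescale the form on each simple ideal to get
$(E_\alpha,E_{-\alpha})=\frac12$ for all $\alpha$.

Evaluate all frames at $u_0$. Identify $\epsilon_\alpha$ with $\rk_\alpha$, which
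identifies $\phi$ with $-(\,,)$. Embed $W$ in $\fp$ by
\[
  X\mapsto H_X,\qquad Y\mapsto H_Y,\qquad e_\alpha\mapsto\rp_\alpha+H_\alpha.
\]
Comparing \eqref{frame} and \eqref{G1} with~\eqref{model}, we see that $A$
becomes the Lie bracket. Since $A$ and $\phi$ are constant and determine $V$ and
$R$, this proves~(d).
\end{proof}

The metric of the operator $P$ of this datum agrees with $g$ at $u_0$, because
the $e_\alpha$ are orthonormal for both.

For any semisimple datum, \eqref{model} and \eqref{G1} show that the triangles
are the triples of roots with zero sum. The $i$th characteristic field has a
Riemann invariant when the fields $\p_j$, $j\neq i$, span an integrable
distribution. By~\eqref{G3}, this means that $\alpha_i$ lies in no triangle. So
\emph{Riemann invariants correspond to the components of type $A_1$}.

\subsection{Uniqueness of the operators}

\begin{lemma}\label{l:unique}
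For a strictly hyperbolic system satisfying the conditions of
Theorem~\ref{th:main}, the following hold.
\begin{enumerate}
\item Every skew-symmetric bilinear map $B$ on $W$ with $B(X,Y)\equiv0$ equals
$T\circ A$ for a linear map $T$.
\item The metric $f$ is unique up to a constant factor on each irreducible
component of $\Delta$.
\item The Tsarev metrics are those with an orthonormal frame $t_ie_i$, where
$\p_it_j=0$ for $i\neq j$, and $t_i^2$ is a single constant on each component
other than $A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. After subtracting some $T\circ A$, we may assume that $B(X,U)=0$ at $u_0$. The
first derivatives of $B(X,Y)=0$ give $B(Y,U)=0$ at $u_0$. The second derivatives
then give $\det(\alpha_i,\alpha_j)B(e_i,e_j)=0$. So $B=0$.

2. By part~1, another operator~\eqref{R} is given by the same $A$ and a constant
form $\tilde\phi$. Symmetry of $V'$ gives
$\tilde\phi(\epsilon_i,\epsilon_j)=\phi_i\delta_{ij}$. Differentiating, we get
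$\p_k\phi_i=0$ and $s_{kij}(\phi_i-\phi_j)=0$.

3. Any Tsarev metric is diagonal in the frame $e_i$. Replacing $e_i$ by $t_ie_i$
replaces $b_{ijk}$ by $t_i^2(t_jb_{ijk}+\delta_{jk}\p_it_j)/t_k$. By
Lemma~\ref{l:ts}, the conditions are that $\p_it_j=0$ for $i\neq j$, and that
$t_j^2=t_k^2$ within each triangle. The latter also gives $\p_jt_j=0$ for $j$ in
a triangle.
\end{proof}

\begin{theorem}\label{th:unique}
Let a strictly hyperbolic system without Riemann invariants be Hamiltonian for
operators \eqref{P} and \eqref{R}. Then these operators are compatible, and are
given by a semisimple datum. If $\Delta$ is irreducible, each of them is unique
up to a constant factor.
\end{theorem}

\begin{proof}
Apply Subsection~\ref{s:alg} to the metric $g$ of $P$. We obtain a datum that
gives $R$ and an operator $\tilde P$ whose metric equals $g$ at $u_0$. By
Lemma~\ref{l:unique}, the metrics agree everywhere. It remains to show that the
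metric determines the nonlocal part.

An affinor $w$ in that part commutes with $V'$, so $w\p_\alpha=z(\alpha)e_\alpha$
for an odd function $z$ on $\Delta$ that depends on $u$. By Lemma~\ref{l:ts},
the second condition in~\eqref{tsarev} is~\eqref{F2} with $z(\alpha_i)$ in place
of $\alpha_i$. It says that $z$ is $\fh$-valued and that
\[
  \p_\alpha z(\beta)=z(\alpha)H_\alpha(\beta),\qquad\beta\neq\pm\alpha.
\]
There are no components $A_1$, so $\alpha$ is a sum of two roots different from
$\pm\alpha$. The equation therefore holds for $\beta=\pm\alpha$ too, and $w$ is
determined by $z(u_0)\in\fh$.

The nonlocal parts of $P$ and $\tilde P$ are thus given by two elements of
$S^2\fh$. By~\eqref{gauss}, these agree on all pairs of roots $\alpha,\beta$ with
$\beta\neq\pm\alpha$. Writing $\alpha$ as a sum again, we see that they agree on
all pairs. So $P=\tilde P$. The last claim follows from Lemma~\ref{l:unique}.
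\end{proof}

\subsection{General projective classification}

Let $\fg=\fk\oplus\fp$ be semisimple and graded as above, with simple ideals
$\fg_j=\fk_j\oplus\fp_j$. Call a subspace $W\subset\fp$ of dimension $n+2$
\emph{admissible} if it meets some Cartan subalgebra $\fa\subset\fp$ in a plane on
which the positive roots are pairwise linearly independent.

Every root system with $n\geq2$ has admissible subspaces: take the span of all
$\rp_\alpha$ and of a generic plane in $\fa$. An admissible $W$ gives a strictly
hyperbolic system. One takes for $x_0,y_0$ a basis of the plane, with $x_0$
regular, and for $U$ any complement of the plane in $W$. The equivalence class of
the system depends only on $W$.

Let $\mathcal G\subset GL(\fp)$ be the group generated by the automorphisms of
the graded algebra $\fg$, the scalings of each $\fp_j$, and the groups
$GL(\fp_j)$ for $\fg_j\cong\mathfrak{sl}_2$.

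\begin{theorem}\label{th:class}
The equivalence classes of strictly hyperbolic $n$-component bi-Hamiltonian
systems of WDVV-type are in bijection with the pairs that consist of a reduced
root system with $n$ positive roots and a $\mathcal G$-orbit of admissible
subspaces $W\subset\fp$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}, every class arises from such a pair. An element of
$\mathcal G$ preserves the bracket $\fp\times\fp\to\fk$ up to a linear
automorphism of $\fk$. So it maps congruences to congruences.

Conversely, let $W\subset\fp$ and $\tilde W\subset\tilde\fp$ give equivalent
systems, and identify $W$ with $\tilde W$ by the equivalence. By part~1 of
Lemma~\ref{l:unique}, we can identify $\fk$ with $\tilde\fk$ so that the brackets
agree on $W$. We may then use the same $U,x_0,y_0$ for both. The triangles, and
hence the irreducible components, are the same.

Scale $\tilde\fp_j$ by $t$ and the form on $\tilde\fg_j$ by $s$. This multiplies
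the corresponding blocks of $f_{ij}$ and $g_{ij}$ by $st^4$ and $st^2$. By
Lemma~\ref{l:unique}, we can thus arrange that the two data have the same $f$ and
the same $g$ at $u_0$. After adjusting signs, they have the same frames
$e_\alpha$, $\rk_\alpha$ there. By~\eqref{model}, they have the same numbers
$N_{\alpha\beta}$, $\alpha(X)$, $\alpha(Y)$ and $\beta(H_\alpha)$,
$\beta\neq\pm\alpha$.

Consider the sum of the ideals other than $\mathfrak{sl}_2$. Each of its roots is
a sum of two others, so an element of its Cartan subalgebra is determined by the
values of the roots different from a given pair $\pm\alpha$. Also,
$[E_\alpha,E_{-\alpha}]$ is determined by~\eqref{cartan}. Hence
$E_\alpha\mapsto\tilde E_\alpha$ extends to an isomorphism of these sums. It
preserves the grading and matches the two projections of~$W$.

For an ideal $\mathfrak{sl}_2$ with root $\alpha$, both projections
$W\to\fp_j$ and $W\to\tilde\fp_j$ are onto. Their common kernel is the kernel of
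the two-form $\phi(A(\cdot,\cdot),\rk_\alpha)$. So they differ by a linear
isomorphism of the two planes. Thus $\fg\cong\tilde\fg$, and $W$, $\tilde W$ lie
in one orbit.
\end{proof}

For $n\leq3$ the root systems are $2A_1$, $3A_1$ and $A_2$. This agrees with the
linear systems and the single WDVV class of~\cite{FPV,OV24}.

\section{Four-component systems}

\begin{theorem}\label{th:four}
Up to equivalence, the strictly hyperbolic four-component bi-Hamiltonian systems
of WDVV-type are the following.
\begin{description}
\item[$B_2$:] one system, which has no Riemann invariants. It is
\[
  X_t=Y_x,\quad
  X=\begin{pmatrix}u^1&u^2&1\\u^3&u^4&0\end{pmatrix},\quad
  Y=\begin{pmatrix}u^3&u^4&0\\V^3&V^4&1\end{pmatrix},
\]
where $V^3$, $V^4$ are determined by $XY^\top=YX^\top$ and $X^\top Y=Y^\top X$.
\item[$A_2+A_1$:] systems with exactly one Riemann invariant. There is one class
for each Jordan form of a nonzero traceless $3\times3$ matrix, taken up to scale.
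\item[$4A_1$:] diagonalisable systems. These are the linear systems and exactly
four nonlinearisable classes.
\end{description}
\end{theorem}

\begin{proof}
These are the root systems with four positive roots. We apply
Theorem~\ref{th:class}.

For $B_2$ the rank is two, so $W=\fp$. Here $\fg=\mathfrak{so}_5$, the space $\fp$
consists of $2\times3$ matrices, and $[X,Y]=0$ is the stated pair of equations.

For $A_2+A_1$, the space $\fp$ consists of pairs $(S,v)$, where $S$ is a
traceless symmetric $3\times3$ matrix and $v\in\C^2$. The subspace $W$ is a
hyperplane $\tr(MS)+\ell(v)=0$, with $M$ traceless and symmetric. A Cartan
subalgebra is given by an orthonormal frame of $\C^3$ and a generic line in
$\C^2$. Two roots are independent on $W\cap\fa$ when, together with the equation
of $W$, they form a basis of $\fa^*$. So we need $\ell$ to be nonzero on the line,
and $M$ to have no zero diagonal entry in the frame. This can be achieved exactly
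when $\ell\neq0$ and $M\neq0$. The group $GL_2$ normalises $\ell$, and $M$ remains,
up to scale and orthogonal conjugation. Every complex matrix is similar to a
symmetric one, and similar symmetric matrices are orthogonally
similar~\cite[Chapter XI]{Ga}.

For $4A_1$, the subspace $W$ is the kernel of a map
$(v_1,\dots,v_4)\mapsto\sum M_iv_i$ from $(\C^2)^4$ onto $\C^2$. It is admissible
exactly when the vectors $M_iv_i$ are generically pairwise independent. This
means that all $M_i$ are nonzero and that those of rank one have distinct images.
The orbit is determined by this set of $k$ points of $\mathbb P^1$, up to
projective transformations. There is one orbit for each $k=0,1,2,3$. For a linear
diagonal system, $W$ is parametrised by $v_i=(u^i,a+\lambda^ib)$. These subspaces
represent precisely the orbits with $k=4$.
\end{proof}

Solving for $V^3$, $V^4$ in the case $B_2$ gives the Agafonov--Ferapontov
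system~\cite{AF05,FPV}, whose operator $P$ was found in~\cite{OV24}. So it is the
only case without Riemann invariants, and its operators are unique up to factors.

The two systems excluded in~\cite{OV24} can now be excluded with no assumption on
the metric or on compatibility.

\begin{proposition}
The systems $u^i_t=u^{i+1}_x$ $(i=1,2,3)$, $u^4_t=\varphi_x$, with
$\varphi=(u^2)^2-u^1u^3$ or $\varphi=(u^3)^2-u^2u^4+u^1$, have no Tsarev metric.
\end{proposition}

\begin{proof}
Both have an operator~\eqref{R} \cite[Example 4]{FPV}, and their speeds are
generically distinct and nonzero. The eigenvectors are
$(1,\lambda,\lambda^2,\lambda^3)$. On two of them, with speeds $\lambda$ and
$\mu$, the Hessian $V''$ takes the value $-(\lambda-\mu)^2(0,0,0,1)$ for the
first system, and $\lambda\mu$ times this value for the second. All components of
$(0,0,0,1)$ in the eigenbasis are nonzero.

Suppose a Tsarev metric exists. Differentiating $V'e_j=\lambda^je_j$ shows that,
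for distinct $i,j,k$, the $e_k$-component of $x_iV''(e_i,e_j)$ is
$(\lambda^j-\lambda^k)b_{ijk}$. So all four triples are triangles. But $4A_1$,
$A_2+A_1$ and $B_2$ have $0$, $1$ and $2$ triangles.
\end{proof}

\section{More components}

\subsection{Systems without Riemann invariants}

By Theorem~\ref{th:class}, the strictly hyperbolic cases without Riemann
invariants and with $n\leq8$ have exactly the following types.
\[
\begin{array}{c|c|c|c|c|c|c}
 n&3&4&5&6&7&8\\\hline
 \Delta&A_2&B_2&\text{none}&2A_2,\ A_3,\ G_2&A_2+B_2&2B_2
\end{array}
\]
Since $G_2$ has rank two, it gives a single six-component class. In this case
$\fk=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and $W=\fp$ is the space of pairs of
binary cubics. Each of the two components of the bracket is determined up to a
factor by equivariance. So the congruence consists of the planes spanned by
$X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$ with
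\[
  \{X_1,Y_2\}_2=\{X_2,Y_1\}_2,\qquad \{X_i,Y_j\}_3+\{X_j,Y_i\}_3=0,
\]
where $\{\,,\}_k$ is the $k$th transvectant.

\subsection{WDVV equations in any dimension}

To apply Theorem~\ref{th:unique} we need strict hyperbolicity.

\begin{lemma}\label{l:hyp}
If $\fg$ is simple in a semisimple datum, and $x_0,y_0$ are independent modulo
$U$, then the system is strictly hyperbolic.
\end{lemma}

\begin{proof}
Suppose that the speeds of two roots $\alpha$ and $\beta\neq\pm\alpha$ coincide
identically near a generic point. At that point, some
$\delta=\beta-t\alpha\neq0$ vanishes on $X$ and $Y$. Let $L\neq0$ be a
combination of $X$ and $Y$ with $\alpha(L)=0$, and let $\gamma$ be a root with
$\gamma(L)\neq0$. Denote by $\gamma^\sharp\in\fa$ the vector dual to $\gamma$.

For small $s$, the Cartan subalgebra $\exp(s\ad\rk_\gamma)\fa$ is complementary to
$U$. So it is the space $\fa$ at a nearby point $u(s)$. Since
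$[\rk_\gamma,H]=-\gamma(H)\rp_\gamma$ and $[\rk_\gamma,\rp_\gamma]=\gamma^\sharp$,
we have for $H\in\fa$
\[
  \exp(s\ad\rk_\gamma)H\equiv H+\gamma(H)v\pmod U,\qquad
  v=m_1(s)H_\gamma+m_2(s)\gamma^\sharp,
\]
where $m_1=s+O(s^3)$ and $m_2=-\frac12s^2+O(s^4)$. The vectors $X$, $Y$ at $u(s)$
are therefore the images of $X-\gamma(X)\tilde v$ and $Y-\gamma(Y)\tilde v$, where
$\tilde v=v/(1+\gamma(v))$. On this pair,
$\alpha\wedge\beta=\alpha\wedge\delta$ takes the value
$-\delta(\tilde v)(\alpha\wedge\gamma)(X,Y)$. This must vanish, while
$(\alpha\wedge\gamma)(X,Y)\neq0$. So $\delta(v)=0$ for all $s$, and
$\delta(\gamma^\sharp)=0$.

The span of the roots with $\gamma(L)\neq0$ is invariant under the reflection in
any root, whether or not that root vanishes on $L$. As the root system is
irreducible, this span is $\fa^*$. Hence $\delta=0$, a contradiction.
\end{proof}

\begin{theorem}\label{th:wdvv}
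Let $N\geq3$, let $\eta$ be any nondegenerate symmetric matrix, and let $x=t^p$,
$p\geq2$. The $N-2$ first-order WDVV systems commute, and they are bi-Hamiltonian
of WDVV-type with the same pair $P$, $R$. For each system, each of the two
operators is unique up to a constant factor. The metric of $P$ is
\[
  \tr(dC_p\,dC_p)-\sum_{i=1}^N(d\mu_i)^2,
\]
where the $\mu_i$ are the eigenvalues of $C_p$. The operator $P$ is local if and
only if $\eta_{11}=0$.
\end{theorem}

\begin{proof}
Let $\be_1,\dots,\be_N$ be the standard basis of $\C^N$. The matrices $C_a$ are
$\eta$-self-adjoint, and $C_a\be_1=\be_a$. Take
$\fg=\mathfrak{gl}_N/\C\cong\mathfrak{sl}_N$, with the trace form of
$\mathfrak{sl}_N$. Let $\fk$ and $\fp$ consist of the classes of skew-adjoint and
self-adjoint matrices. Let $U$ consist of the classes of self-adjoint $S$ with
$S\be_1=0$, so that $\dim U=\dim\fk$. Let $x_0$, $y_0$ be self-adjoint matrices
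that send $\be_1$ to $\be_p$, $\be_q$. Then $C_p\in x_0+U$, and the $F_{pab}$,
$2\leq a\leq b$, are affine coordinates on this space.

We check that $\psi$ is generically invertible. Let $\xi_i$, $\zeta_i$ be the
coordinates of $\be_1$, $\be_p$ in an orthonormal basis. None of the functions
$\xi_i$ and $\xi_i\zeta_j-\xi_j\zeta_i$, $i\neq j$, vanishes identically on the
irreducible variety of oriented orthonormal bases. Choose a basis where all are
nonzero. Then $X=\operatorname{diag}(\zeta_i/\xi_i)$ lies in $x_0+U$. A matrix
that commutes with $X$ is diagonal, and it is zero if it also annihilates
$\be_1$. So we have a semisimple datum.

For generic $X=C_p$, the equations $[C_p,C_a]=0$ and $C_a\be_1=\be_a$ thus
determine every $C_a$ as a polynomial in $C_p$. These matrices commute, and
$\eta(C_a\be_b,\be_c)=\eta(C_aC_bC_c\be_1,\be_1)$ is totally symmetric. So they
are the unique solution of the WDVV relations for the remaining third derivatives
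of $F$. The first-order WDVV system $\p C_p/\p t^q=\p C_q/\p t^p$ is therefore the
system of our datum.

The operators~\eqref{pair} do not depend on $y_0$. Commutativity follows from
Lemma~\ref{l:basic}, and the bi-Hamiltonian property from Theorem~\ref{th:lie}.
Uniqueness follows from Lemma~\ref{l:hyp} and Theorem~\ref{th:unique}, as
$A_{N-1}$ is irreducible and is not $A_1$.

The metric of $P$ is the square of the component of $dC_p$ orthogonal to $\fa$.
In an orthonormal eigenbasis of $C_p$ this is the off-diagonal part of $dC_p$,
whose diagonal entries are the $d\mu_i$. This gives the stated formula.

Finally, $U^\perp$ consists of the matrices
$\be_1\,\eta(v,\cdot)+v\,\eta(\be_1,\cdot)$ with $\eta(v,\be_1)=0$. The scalar
square of such a matrix is $2\eta_{11}\eta(v,v)$. The affinors $V_a'$ are linearly
independent, since their eigenvalues are $\alpha(Y_a)/\alpha(X)$. By
Lemma~\ref{l:basic}, the nonlocal part of $P$ vanishes if $\eta_{11}=0$ and has
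rank $N-1$ otherwise.
\end{proof}

By uniqueness, $R$ is proportional to the operator constructed in~\cite{OV25}.
Theorem~\ref{th:wdvv} thus proves the bi-Hamiltonian conjecture of that paper,
along with the commutativity that is also conjectured there.

\end{document}
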